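\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pd}{\operatorname{projdim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{iproposition}[itheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Hilbert-Samuel functions and syzygies]
{Higher Hilbert-Samuel functions and the dimension of syzygies}
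\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D40; Secondary 13D02, 13D07}

\begin{abstract}
Iyengar and Puthenpurakal proved that, over a local ring $(R,\fm)$ of positive
depth and for $1\le i\le\pd_RM$, the modules $\Tor_i^R(M,R/\fm^{n+1})$ never
vanish, and that their lengths grow as a polynomial of degree between
$\depth R-1$ and $\dim R-1$. A short proof is given, using only textbook facts.
It squeezes these lengths between two differences of the ordinary Hilbert-Samuel
function of the $i$th syzygy of $M$, and so also determines the degree.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(R,\fm,k)$ is a Noetherian local ring and $M$ is a finite (that is,
finitely generated) $R$-module. Length is denoted by $\ell$, and $\Omega^i(M)$
is the $i$th syzygy in a minimal free resolution of $M$, with $\Omega^0(M)=M$.

For fixed $i\ge1$, the function
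\[
n\mapsto \ell\,\Tor_i^R(M,R/\fm^{n+1})
\]
agrees for large $n$ with a polynomial $\tau_i^R(M;z)$ of degree less than
$\dim R$; the zero polynomial is assigned degree $-1$. This was shown by
Kodiyalam \cite{Ko}, and generalized by Theodorescu \cite{Th}. The main theorem
of Iyengar and Puthenpurakal \cite{IP} adds non-vanishing and a lower bound on
the degree. The purpose of this note is to give a simpler proof of the whole
statement, including the existence of the polynomial and the upper bound.

\begin{itheorem}
\label{main}
Assume $\depth R\ge1$. If $1\le i\le\pd_RM$, then $\Tor_i^R(M,R/\fm^{n+1})$ is
non-zero for every $n\ge0$, its length is a polynomial $\tau_i^R(M;n)$ for
$n\gg0$, and
\[
\dim R-1\ \ge\ \deg\tau_i^R(M;z)\ =\ \dim\Omega^i(M)-1\ \ge\ \depth R-1 .
\]
\end{itheorem}

The theorem in \cite{IP} is this one without the middle equality. When the outer
bounds coincide one gets the following consequence, also from \cite{IP}; for
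maximal Cohen-Macaulay modules it goes back to \cite[Theorem 18]{Pu1}.

\begin{icorollary}
If $R$ is Cohen-Macaulay of positive dimension and $1\le i\le\pd_RM$, then
$\deg\tau_i^R(M;z)=\dim R-1$.
\end{icorollary}

The 2004 preprint of \cite{IP} leaves open whether both inequalities can be
strict. With the middle equality at hand, a variant of the example given there
shows that every permitted degree occurs.

\begin{iproposition}
\label{example}
For all integers $1\le p\le s\le d$ there are a local ring $R$ of depth $p$ and
dimension $d$ and a cyclic $R$-module $M$ with $\deg\tau_1^R(M;z)=s-1$.
\end{iproposition}

The proof in \cite{IP} quotes Kodiyalam's theorem and then argues by induction
on $\depth R$. The inductive step treats modules of finite length separately,
reduces to modules of positive depth, enlarges the residue field, and follows
$\Tor$ modulo an element superficial on three modules. None of these steps is
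needed here. The idea is that if $L=\Omega^i(M)$ sits in the free module $F$ of
the minimal resolution, then the inclusion $\fm^nL\subseteq L\cap\fm^{n+1}F$
means:

\smallskip
\emph{$\Tor_i^R(M,R/\fm^{n+1})$ contains a copy of $\fm^nL/\fm^{n+1}L$.}
\smallskip

\noindent
Depth then enters only once, through the inequality $\dim L\ge\depth R$.

The ingredients have appeared before. The inclusion above is in the proof of
\cite[Lemma 2.1]{IP}, where it serves only to prove non-vanishing. The length of
$\Tor_1$ is expressed as an alternating sum of Hilbert-Samuel functions in
Puthenpurakal's work on maximal Cohen-Macaulay modules; see \cite{Pu1,Pu2}. The
Artin-Rees lemma is used as in the classical proof that multiplicity is
additive.

The closest later work is that of Katz and Theodorescu \cite{KT}, who study
powers of other ideals, including ideals divisible by $\fm$, and that of Crabbe,
Katz, Striuli, and Theodorescu \cite{CKST}. The latter gives an exact degree
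formula for $\Ext^i_R(M,N/\fm^nN)$ and, as I recall, for $\Tor$ as well, so the
middle equality in Theorem \ref{main} is not claimed as new. To my recollection,
both papers work with graded modules over the Rees algebra, building on the
description of the homology modules in \cite[Lemma 2, Proposition 3]{Th}; I have
not been able to check this against their full texts. The argument below
dispenses with that description and constructs no graded modules.

Section 1 states the three textbook facts on which the proof rests. Theorem
\ref{main} and Proposition \ref{example} are proved in Section 2. Section 3,
which is not needed for them, shows that the same count gives the exact degree
for $\Tor$ and $\Ext$ with arbitrary coefficients $N$.

\section{Preliminaries}

Set $\fm^j=R$ for $j\le0$. For a finite $R$-module $X$ and an integer $n$, write
\[
h_X(n)=\ell(X/\fm^{n+1}X).
\]

\begin{chunk}
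\label{samuel}
For $n\gg0$ the function $h_X(n)$ is a polynomial, of degree $\dim X$ when
$X\ne0$; see \cite[\S13, Theorem 13.4]{Ma}. Hence, if $\dim X\ge1$ and $c\ge1$,
then
\[
h_X(n)-h_X(n-c)=\ell(\fm^{n+1-c}X/\fm^{n+1}X)
\]
is for $n\gg0$ a polynomial of degree $\dim X-1$, with positive leading
coefficient.
\end{chunk}

\begin{chunk}
\label{artinrees}
If $L$ is a submodule of a finite module $F$, the Artin-Rees lemma
\cite[Theorem 8.5]{Ma} provides an integer $c\ge1$ such that
$L\cap\fm^{n+1}F\subseteq\fm^{n+1-c}L$ for all $n$.
\end{chunk}

\begin{chunk}
\label{depth}
Every associated prime $\fp$ of $R$ satisfies $\dim R/\fp\ge\depth R$; see
\cite[Theorem 17.2]{Ma}. A non-zero submodule $L$ of a finite free module has an
associated prime, and that prime is also associated to $R$. Therefore
$\dim L\ge\depth R$.
\end{chunk}

\section{Growth}

The lemma below holds over any local ring.

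\begin{lemma}
\label{squeeze}
Fix $i\ge1$, and set $L=\Omega^i(M)$ and $T_n=\Tor_i^R(M,R/\fm^{n+1})$. Then
$\ell(T_n)$ is a polynomial for $n\gg0$, and there is an integer $c\ge1$ such
that
\[
\ell(\fm^nL/\fm^{n+1}L)\ \le\ \ell(T_n)\ \le\ \ell(\fm^{n+1-c}L/\fm^{n+1}L)
\qquad\text{for all } n\ge0 .
\]
\end{lemma}

\begin{proof}
Set $K=\Omega^{i-1}(M)$, so that $T_n\cong\Tor_1^R(K,R/\fm^{n+1})$. The minimal
resolution gives an exact sequence $0\to L\to F\to K\to0$ with $F$ finite free
and $L\subseteq\fm F$. Tensoring with $R/\fm^{n+1}$ produces the exact sequence
\[
0\to T_n\to L/\fm^{n+1}L\to F/\fm^{n+1}F\to K/\fm^{n+1}K\to0 .
\]
Thus $\ell(T_n)=h_L(n)-h_F(n)+h_K(n)$, which is a polynomial for $n\gg0$. The
sequence also identifies $T_n$ with $(L\cap\fm^{n+1}F)/\fm^{n+1}L$. Now
\[
\fm^nL\ \subseteq\ L\cap\fm^{n+1}F\ \subseteq\ \fm^{n+1-c}L ,
\]
on the left because $L\subseteq\fm F$, and on the right by \eqref{artinrees}.
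Factor out $\fm^{n+1}L$ and take lengths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation of the lemma. As $\pd_RM\ge i$, the module $L$ is a non-zero
submodule of a finite free module, so \eqref{depth} gives
\[
\dim R\ \ge\ \dim L\ \ge\ \depth R\ \ge\ 1 .
\]
In particular, for every $n\ge0$ one has $\fm^nL\ne0$, hence
$\fm^nL/\fm^{n+1}L\ne0$ by Nakayama's lemma, and hence $T_n\ne0$. By
\eqref{samuel}, both bounds in Lemma \ref{squeeze} are eventually polynomials of
degree $\dim L-1$ with positive leading coefficients. The polynomial
$\tau_i^R(M;n)$ lies between them, so it too has degree $\dim L-1$.
\end{proof}

The example is a trivial extension, as in \cite[(2.7)]{IP}, but by a module with
two summands: one controls the depth and the other the degree.

\begin{proof}[Proof of Proposition \ref{example}]
Take $S=k[[x_1,\dots,x_d]]$ and
\[
W=S/(x_{p+1},\dots,x_d)\oplus S/(x_{s+1},\dots,x_d).
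\]
Let $R$ be the local ring $S\oplus W$ in which $W$ is an ideal of square zero.
Since $R$ is finite over $S$, dimension and depth can be computed over $S$; thus
$\dim R=d$, $\depth R=p$, and $\dim W=s$. For $M=R/W$ one has
$\Omega^1(M)=W\ne0$, and Theorem \ref{main} gives $\deg\tau_1^R(M;z)=s-1$.
\end{proof}

\section{Coefficients in a module}

In this section the zero module has dimension $-1$. One further textbook fact is
used, the additivity of multiplicity \cite[Theorem 14.6]{Ma}: over a local ring
of dimension $s$, the number $\lim_{n\to\infty}h_X(n)/n^s$ is additive on short
exact sequences of finite modules $X$.

\begin{proposition}
\label{general}
Let $f\colon C\to Z$ be a homomorphism of finite $R$-modules with
$f(C)\subseteq\fm Z$, and set $f_n=f\otimes_RR/\fm^{n+1}$. For $n\gg0$ the length
of $\Ker f_n$ is a polynomial of degree $\max\{\dim\Ker f,\ \dim C-1\}$.
\end{proposition}

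\begin{proof}
One may assume $C\ne0$. Set $s=\dim C$ and $B=f(C)$. The length of $\Ker f_n$
equals $h_C(n)-h_Z(n)+h_{Z/B}(n)$, so it is eventually a polynomial. Its degree
is $s-1$ or $s$, because
\[
\fm^nC/\fm^{n+1}C\ \subseteq\ \Ker f_n\ \subseteq\ C/\fm^{n+1}C .
\]
The image of $f_n$ is $B/(B\cap\fm^{n+1}Z)$; by \eqref{artinrees}, its length
lies between $h_B(n-c)$ and $h_B(n)$ for a fixed $c$. This gives the first
equality below, and additivity over $R/\Ann C$ gives the second:
\[
\lim_{n\to\infty}\frac{\ell(\Ker f_n)}{n^s}
=\lim_{n\to\infty}\frac{h_C(n)-h_B(n)}{n^s}
=\lim_{n\to\infty}\frac{h_{\Ker f}(n)}{n^s}.
\]
So the degree is $s$ exactly when $\dim\Ker f=s$, which is the assertion.
\end{proof}

\begin{chunk}
Let $N$ be a finite $R$-module, $F_\bullet$ a minimal free resolution of $M$, and
$i\ge1$. For the map $f\colon\Omega^i(M)\otimes_RN\to F_{i-1}\otimes_RN$ one has
$\Ker f\cong\Tor_i^R(M,N)$ and $\Ker f_n\cong\Tor_i^R(M,N/\fm^{n+1}N)$. By
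Proposition \ref{general}, the length of the latter module is eventually a
polynomial of degree
\[
\max\{\dim\Tor_i^R(M,N),\ \dim(\Omega^i(M)\otimes_RN)-1\}.
\]
Likewise, set $X^j=\Hom_R(F_j,N)$ and $C=\Coker(X^{i-1}\to X^i)$, and let
$f\colon C\to X^{i+1}$ be induced by the differential. Then
$\Ker f=\Ext^i_R(M,N)$ and, by right exactness of the tensor product,
$\Ker f_n\cong\Ext^i_R(M,N/\fm^{n+1}N)$. The degree in this case is
\[
\max\{\dim\Ext^i_R(M,N),\ \dim C-1\};
\]
compare \cite{CKST}.
\end{chunk}

\end{document}
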